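\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\Ralg{\mathbb{R}_{\mathrm{alg}}}
\def\A{\mathcal{A}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Matrix inequalities over real function fields]{Linear Matrix Inequalities over Real Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

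\subjclass[2020]{14P10, 11E81, 12L05, 90C22, 93D15}
\keywords{linear matrix inequalities, real function fields, local-global principle, decidability}

\begin{abstract}
The Br\"ocker--Prestel Theorem describes weakly isotropic quadratic forms by local conditions.
We prove a local-global principle of this kind for all strict linear matrix inequalities over real function fields.
We deduce that it is decidable whether a linear matrix inequality, strict or not, has a solution in rational functions
of $d$ real variables. For polynomial equations this problem is undecidable.
We also decide when a strict inequality has a rational solution without poles on a closed, possibly unbounded,
semialgebraic set, and we show that every pointwise stabilizable polynomial family of linear systems
has a polynomial stabilizing feedback.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Our starting point is a classical result about one quadratic form \cite{br,pr,sch}.
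We will extend it to systems of forms and turn the extension into an algorithm.

\begin{theorem}[Br\"ocker, Prestel, Sch\"ulting]
\label{bps}
Let $Q$ be an invertible symmetric matrix over a finitely generated extension $K$ of $\RR$.
The equation $\sum_\lambda u_\lambda^TQu_\lambda=0$, with an unrestricted number of summands, has a nontrivial solution over $K$
iff it has one over every real closure of $K$ and over the completion of $K$ at every prime divisor.
\end{theorem}

We fix some notation. The ground field $R$ is $\QQ$, $\RR$, or the field $\Ralg$ of real algebraic numbers,
and $R[x]:=R[x_1,\ldots,x_d]$. A \textit{function field} is a finitely generated extension $K$ of $R$;
transcendence degrees are taken over $R$. A \textit{prime divisor} of $K$ is a discrete valuation of rank one
which is trivial on $R$ and whose residue field has transcendence degree $\trdeg K-1$.

For a field $K$ of characteristic zero, $\sym_n(K)$ is the space of symmetric $n\times n$ matrices,
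$\Sigma_n(K)$ is the set of finite sums $\sum_\lambda u_\lambda u_\lambda^T$ with $u_\lambda\in K^n$, and $\sum K^2:=\Sigma_1(K)$.
By diagonalization and Artin's theorem, $H\in\Sigma_n(K)$ iff $H\succeq0$ at every ordering of $K$.
We call $H$ \textit{totally positive} if $H\succ0$ at every ordering. (Both conditions are void if $K$ is not real.)
A subspace $V\subseteq\sym_n(K)$ is \textit{definite over} an extension $L$ of $K$ if
$V_L:=V\otimes_KL$ contains a totally positive matrix.

We study two questions about a linear matrix pencil
\begin{equation}
\label{pencil}
F_0+y_1F_1+\ldots+y_mF_m.
\end{equation}

\begin{question}
\label{qa}
Given a function field $K$ and $F_i\in\sym_n(K)$, can one decide whether \eqref{pencil} belongs to $\Sigma_n(K)$
(resp.\ is totally positive) for some $y\in K^m$?
\end{question}

\begin{question}
\label{qb}
Given $F_i\in\sym_n(R[x])$ and a closed semialgebraic set $S\subseteq\RR^d$, when are there rational functions $y_i$
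without poles on $S$ which make \eqref{pencil} positive definite on $S$? Can one decide this?
\end{question}

Question \ref{qa} is Hilbert's tenth problem for semidefinite programs. For $K=R(x)$ it asks whether a semidefinite
program with parameters has a solution given by one rational formula. Some restriction on the constraints is necessary,
since Denef \cite{denef} proved that polynomial equations over $\RR(x_1)$ are undecidable.
Over $\QQ$ the question is answered by the algorithms for convex sets of Khachiyan and Porkolab \cite{kp}
and of Safey El Din and Zhi \cite{sz}. In positive transcendence degree, the decision procedures we know of
treat particular problems: separation of semialgebraic sets \cite{aab}, the archimedean property of quadratic modules,
which rests on the weak isotropy of single forms \cite{cc,wagner}, and one linear equation in univariate polynomials
with nonnegative coefficients \cite{dong}. Quantifier elimination, as in \cite{nstw}, finds the parameter values
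for which an inequality is solvable, but this does not settle the existence of a rational solution.

For compact $S$, Question \ref{qb} is answered by Bliman's theorem \cite{bliman}: pointwise solvability is enough.
Cimpri\v c \cite{cim} studied $S=\RR^d$ with $m=1$. He showed that pointwise solvability is then not enough,
and that the obstruction lies outside a ball; see also \cite{ikb}.
As far as we know, both questions have been open for general pencils. We answer them as follows
(see Corollaries \ref{cora} and \ref{corb} and Theorems \ref{hasse} and \ref{poly}).

\begin{introthm}[Decidability]
Questions \ref{qa} and \ref{qb} are decidable for $R=\QQ$ and for $R=\Ralg$.
For data in $\Ralg[x]$, solvability in $\RR(x)$ is decidable as well.
\end{introthm}

\begin{introthm}[Local-global principle]
Let $K$ be a function field. A subspace of $\sym_n(K)$ is definite over $K$ iff it is definite over every real closure of $K$
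and over the completion of $K$ at every prime divisor.
\end{introthm}

Theorem \ref{bps} is the case of the hyperplane $\{H\mid\tr QH=0\}$. A subspace of codimension $p$ corresponds to
a system of $p$ quadratic forms, which in general cannot be diagonalized simultaneously and has no canonical residue forms.
An extension of the Br\"ocker--Prestel Theorem in another direction, to involutions, is given in \cite{au}.

The paper is arranged as follows. Section \ref{sec2} restates Question \ref{qa} as the computation of a subspace.
In Section \ref{sec3} we find an obstruction at a real closure or at a valuation of rank one.
The method is modelled on Prestel's semiorderings \cite{pr}, but we order a quotient of $\sym_n(K)$ instead of the field.
Section \ref{sec4} shows that over suitable complete fields the obstruction survives small perturbations.
This allows us to move it to a prime divisor in Section \ref{sec5}, and to verify it over the residue field in Section \ref{sec6}.
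The resulting algorithm is a terminating search, for which we claim no complexity bound.

Section \ref{sec7} reduces Question \ref{qb} to Question \ref{qa} by means of Finsler's Lemma with a polynomial multiplier \cite{cim}.
Section \ref{sec8} applies this reduction to feedback stabilization.

\section{Reformulation in terms of subspaces}
\label{sec2}

Let $K$ be a real field and $H\in\sym_n(K)$. Then $H$ is totally positive iff it is an invertible element of $\Sigma_n(K)$,
iff its leading principal minors are nonzero sums of squares. Looking at eigenvalues in real closures, we see that
\begin{equation}
\label{upper}
(1+\tr H^2)^2I\pm H\in\Sigma_n(K),
\end{equation}
and that for totally positive $H$
\begin{equation}
\label{lower}
(1+\tr H^{-2})^2H-I\in\Sigma_n(K).
\end{equation}

For any field $K$ of characteristic zero and any subspace $V\subseteq\sym_n(K)$, let $U(V)\subseteq K^n$ be the span
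of all vectors which occur in some relation $\sum_\lambda u_\lambda u_\lambda^T\in V$.

\begin{lemma}
\label{reform}
$V$ is definite over $K$ iff $U(V)=K^n$. Moreover, let $\tilde V\subseteq\sym_{n+1}(K)$ consist of the matrices
$y_0\oplus\sum_{i=0}^my_iF_i$ with $y_i\in K$. Then
\begin{enumerate}
\item the pencil \eqref{pencil} takes a totally positive value iff $\tilde V$ is definite over $K$;
\item it takes a value in $\Sigma_n(K)$ iff the first coordinate does not vanish identically on $U(\tilde V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is not real, all these conditions hold. Let $K$ be real. Relations can be added, and
$\sum u_\lambda u_\lambda^T$ is totally positive iff the $u_\lambda$ span $K^n$. This gives the first claim.
In a relation for $\tilde V$, the entry $y_0$ is the sum of the squares of the first coordinates.
If it is nonzero, we may divide by it. This gives (1) and (2).
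\end{proof}

Upper bounds for $U(V)$ will come from the following objects. An \textit{annihilating pair} for $V$ over an extension $L$ of $K$
consists of a nonzero $r\times n$ matrix $\pi$ over $L$ and a linear map $\psi\colon\sym_r(L)\to L^p$ such that
$\psi(\pi H\pi^T)=0$ for every $H\in V$. We write
$$\psi[u]:=\psi(uu^T)=\Big(\sum_{i\le j}c_{ijl}u_iu_j\Big)_{l=1,\ldots,p}$$
and call the $c_{ijl}$ the \textit{coefficients} of $\psi$. We say that $\psi$ is \textit{anisotropic} over an extension $L'$ of $L$ if
$\sum_\lambda\psi[u_\lambda]=0$ with $u_\lambda\in (L')^r$ implies that all $u_\lambda$ vanish. The next lemma is immediate from the definitions.

\begin{lemma}
\label{pair}
If $(\pi,\psi)$ is an annihilating pair for $V$ and $\psi$ is anisotropic over $L'$, then $\pi$ vanishes on $U(V_{L'})\supseteq U(V)$.
In particular, $V$ is not definite over any field between $K$ and $L'$.
\end{lemma}

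Two examples show what can go wrong.

\begin{ex}
\label{ex1}
The inequalities $-2<y<2$ and $xy+1>\pm x$ are solvable over every real closure of $\RR(x)$, by the sign of $x$.
A solution in $\RR(x)$ would have the same finite limit at $+\infty$ and at $-\infty$, and this limit would be both $\ge1$ and $\le-1$.
So prime divisors cannot be dropped from the local-global principle. This is the phenomenon of \cite[Example 3.3]{cim}.
\end{ex}

\begin{ex}
\label{ex2}
Put $f=1+x^4$. The inequalities
$$\begin{bmatrix}1&y\\y&f\end{bmatrix}\succeq0\quad\text{and}\quad\begin{bmatrix}y&f\\f&fy\end{bmatrix}\succeq0$$
say that $y\ge0$ and $y^2=f$. They have no solution in $\RR(x)$, although $f$ is a fourth power in every real closure and in every real completion.
So the principle fails for nonstrict inequalities. For this reason the algorithm will compute all of $U(V)$.
\end{ex}

We will use the following facts from valuation theory. All residue fields have characteristic zero,
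so in a henselian field $1+z$ is a square whenever $v(z)>0$.
\begin{enumerate}
\item[(V1)] A valuation of a function field $K$ which is trivial on $R$ has rank at most $\trdeg K$.
The residue field of a prime divisor is a function field.
The transcendence degree of a residue field extension is at most that of the field extension; hence
the restriction of a prime divisor to a smaller function field is trivial or a prime divisor \cite[Chapter VI]{zs}.
\item[(V2)] In a complete noetherian local ring, and in a henselian valuation ring, every subfield is contained
in a coefficient field. (By Hensel's Lemma any maximal subfield is one.)
\item[(V3)] An immediate extension of henselian valued fields is an elementary extension (Ax--Kochen--Ershov; see \cite[Section 4.6]{pd}).
\item[(V4)] A field with a valuation of rank one has a spherically complete immediate extension.
Such a field is henselian, and every finite-dimensional ultrametric normed space over it has an orthogonal basis \cite{rooij}.
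\item[(V5)] Let $v$ be a valuation of a function field $K_1$, trivial on $R$, and let $E\subset K_1^\times$ be finite.
Then $v$ dominates a regular local ring $\A$, essentially of finite type over $R$ and with fraction field $K_1$,
such that $\A$ contains the elements of $E$ of nonnegative value, and every element of $E$ is a unit times a Laurent monomial
in a fixed regular system of parameters. (Take the center of $v$ on a log resolution \cite{hir}.)
\end{enumerate}

\section{Ordered quotients}
\label{sec3}

Following the terminology of \cite{cim}, a \textit{weak quadratic module} is a subset of $\sym_n(K)$ which contains $\Sigma_n(K)$
and is closed under addition and under multiplication by squares of scalars. The maximal ones give ordered vector spaces.

\begin{lemma}
\label{quot}
Let $K$ be a field of characteristic zero and suppose that $V\subseteq\sym_n(K)$ is not definite over $K$.
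Then there are a linear surjection $\phi\colon\sym_n(K)\to W$ with $\phi(V)=0$ and a total order on the additive group of $W$ such that
\begin{enumerate}
\item multiplication by a nonzero sum of squares preserves the order;
\item $e:=\phi(I)>0$, and $q(u):=\phi(uu^T)\ge0$ for every $u\in K^n$;
\item for all $w>0$ and $w'\in W$ there is $c\in K^\times$ with $w'\le c^2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $K$ is real, and the weak quadratic module $V+\Sigma_n(K)$ does not contain $-I$. Enlarge it to a weak quadratic module $P$
which is maximal with $-I\notin P$. If $H\notin P$, then $-I\in P+\sigma H$ for some nonzero $\sigma\in\sum K^2$. Thus
\begin{equation}
\label{maxi}
\sigma(-H)-I\in P,
\end{equation}
and $-H\in P$ because $1/\sigma\in\sum K^2$. Hence $P\cup-P=\sym_n(K)$.
Every scalar is a difference of squares, so $P\cap-P$ is a subspace. Let $W$ be the quotient by this subspace, ordered by the image of $P$.
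Then (1) and (2) hold. If $w>0$, then \eqref{maxi} gives $e\le\sigma w\le(1+\sigma)^2w$ for some $\sigma\in\sum K^2$.
Together with \eqref{upper} this gives (3).
\end{proof}

\begin{prop}
\label{rankone}
Let $K$ be a function field. Suppose that $V$ is definite over every real closure of $K$, but not over $K$.
Then $K$ has a valuation $v$ of rank one, trivial on $R$, such that $V$ is not definite over the completion $\hat K$.
\end{prop}

\begin{proof}
Take $W$ from Lemma \ref{quot}. For $t\in2+\sum K^2$ put
$$O_t:=\{c\in K\mid c^2e\le t^Ne\text{ for some }N\in\NN\}.$$
This set contains $R$ and is closed under products. It is closed under sums because $(c+c')^2e\le2c^2e+2c'^2e$.
If $c\notin O_t$, then $c^2e\ge e$ and so $c^{-2}e\le e$. Therefore $O_t$ is a valuation ring.
Note that $O_2\subseteq O_t$ and that $c\in O_{2+c^2}$.

\medskip

Claim 1: $O_2\ne K$.

\medskip

Otherwise $W$ is an archimedean group by Lemma \ref{quot}(3), so we may regard it as a subgroup of $\RR$ with $e=1$.
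An order preserving endomorphism of such a group is multiplication by a real number.
Hence every square, and then every $c\in K$, acts as multiplication by a real number $\tau(c)$, and $\tau\colon K\to\RR$ is a field embedding.
It follows that $\phi(H)=\tr(\tau(H)Y)$ for some $Y\in\sym_n(\RR)$ with $\tr Y=1$.
We have $u^TYu=q(u)\ge0$ for $u\in\QQ^n$, so $Y\succeq0$. Since $Y$ is orthogonal to $\tau(V)$,
the space $V$ is not definite over the real closure of $\tau(K)$ in $\RR$, a contradiction.

\medskip

By (V1), the overrings of $O_2$ form a finite chain. Let $v$ be the valuation of the largest one different from $K$. It has rank one.

\medskip

Claim 2: If $v(c)<0$ and $w,w'>0$, then $w'\le c^{2N}w$ for some $N$.

\medskip

The overring $O_{2+c^2}$ contains $c$, so it equals $K$. Since $c\notin O_2$, we have $2e\le c^2e$ and thus $(2+c^2)e\le 2c^2e\le c^4e$.
By induction $(2+c^2)^Ne\le c^{4N}e$. So for each $b\in K$ there is $N$ with $b^2e\le c^{2N}e$.
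Choose $b_1,b_2\in K^\times$ with $w'\le b_1^2e$ and $e\le b_2^2w$, and take $b=b_1b_2$. Then $w'\le b_2^{-2}c^{2N}e\le c^{2N}w$.

\medskip

Claim 3: If $0\ne a\in K\cap\sum\hat K^2$ and $w>0$, then $aw>0$.

\medskip

By density, $a=\sigma(1+z)$ with $\sigma\in\sum K^2$ and $v(z)>0$. We have $4z^2w\le w$. Indeed, otherwise $c=1/(2z)$ would satisfy
$c^{2N}w\le w<2w$ for every $N$, contrary to Claim 2. Therefore
$$(1+z)w=(z+\tfrac12)^2w+(\tfrac34-z^2)w\ge\tfrac12w>0.$$

Claim 3 with $a=-1$ shows that $\hat K$ is real. Suppose that $V$ is definite over $\hat K$.
The nonzero sums of squares form an open subset of $\hat K$, so some $H\in V$ is totally positive over $\hat K$.
Put $c=1+\tr H^{-2}$ and diagonalize $c^2H-I$ over $K$. By \eqref{lower} we get $c^2H-I=\sum_ia_iu_iu_i^T$ with $u_i\in K^n$ and $a_i\in K\cap\sum\hat K^2$.
Applying $\phi$ and Claim 3, we obtain $-e=\sum_ia_iq(u_i)\ge0$, a contradiction.
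\end{proof}

\section{Obstructions over complete fields}
\label{sec4}

In this section $L$ is a henselian field with a nontrivial valuation $v\colon L^\times\to\RR$, and $V$ is not definite over $L$.
Apply Lemma \ref{quot} to $V_L$. The polar form $\beta(u,u'):=\phi(uu'^T+u'u^T)$ of $q$ satisfies
\begin{equation}
\label{cs}
|\beta(u,u')|\le c^2q(u)+c^{-2}q(u')\qquad(c\in L^\times),
\end{equation}
because $q(cu\pm c^{-1}u')\ge0$. Here $|w|:=\max\{w,-w\}$. If $q(u)=0$, then \eqref{cs} and Lemma \ref{quot}(3) force $\beta(u,u')=0$ for every $u'$.
So the zeros of $q$ form a subspace, which is proper because $e>0$. If $\pi\colon L^n\to L^r$ is the quotient map by this subspace,
then $\phi(H)=\psi(\pi H\pi^T)$ for a linear map $\psi\colon\sym_r(L)\to W$ with
$$\psi[u]>0\quad\text{for every nonzero }u\in L^r.$$
For any choice of bases, $(\pi,\psi)$ is an annihilating pair for $V$.

We measure the elements of $W$ by
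$$\nu(w):=\sup\{2v(b)\mid b\in L^\times,\ |w|\le b^2e\}.$$
If $w\ne0$, then $b_0^2e\le|w|\le b_1^2e$ for some $b_0,b_1\in L^\times$, and $b^2e<b_0^2e$ whenever $v(b)>v(b_0)$. So $\nu(w)$ is a real number. We have
\begin{gather}
|w|\le|w'|\ \Rightarrow\ \nu(w)\ge\nu(w'),\label{nu1}\\
\nu(b^2w)=2v(b)+\nu(w),\qquad \nu(w+w')\ge\min\{\nu(w),\nu(w')\},\label{nu2}
\end{gather}
where the last inequality follows from $|w+w'|\le4\max\{|w|,|w'|\}$. Since $\psi[u+u']\le2\psi[u]+2\psi[u']$, the function
$\mu(u):=\frac12\nu(\psi[u])$ is an ultrametric norm on $L^r$, written additively. By \eqref{nu1},
\begin{equation}
\label{nocancel}
\nu\Big(\sum_\lambda\psi[u_\lambda]\Big)\le2\min_\lambda\mu(u_\lambda).
\end{equation}
So far $\nu$ is homogeneous only with respect to squares. We therefore treat discrete and dense value groups separately.

\begin{lemma}
\label{discrete}
If $L=k((s))$, then $V$ has an annihilating pair $(\pi,\psi)$ over $L$ such that $\psi$ has coefficients in $k[[s]]$ and, for some $N\ge1$,
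\begin{enumerate}
\item[($D_N$)] if $u_\lambda\in k[[s]]^r$ and $\sum_\lambda\psi[u_\lambda]\equiv0 \pmod{s^N}$, then $u_\lambda\equiv0\pmod s$ for every $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $W$ in which $\psi$ has integral coefficients. Since $L$ is complete, $\mu$ is equivalent to the standard norm of $L^r$.
So there is $a\in\RR$ such that $\mu(u)\ge a$ implies $u\in s\,k[[s]]^r$.
Every element of $k[[s]]$ is a difference of two squares in $k[[s]]$. By \eqref{nu2}, the set $\{w\mid\nu(w)\ge2a\}$ is therefore a $k[[s]]$-module.
It contains a nonzero multiple of each basis vector, so it contains $s^Nk[[s]]^p$ for some $N\ge1$. Now use \eqref{nocancel}.
\end{proof}

Property ($D_N$) implies that $\psi$ is anisotropic over $k((s))$, and it depends only on $\psi$ modulo $s^N$.
It passes from $k$ to any subfield over which this truncation is defined. It also passes to a purely transcendental extension $k(X)$:
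a counterexample modulo $s^N$ involves finitely many rational functions of $X$, which can be specialized at a suitable $k$-point.

\begin{lemma}
\label{dense}
If $L$ is spherically complete and its value group is dense in $\RR$, then there are an annihilating pair $(\pi,\psi)$ for $V$ over $L$ and
real numbers $a_i,b_l$ such that
\begin{enumerate}
\item the coefficients of $\psi$ satisfy $v(c_{ijl})\ge a_i+a_j-b_l$;
\item every $\psi'$ whose coefficients satisfy $v(c'_{ijl}-c_{ijl})>a_i+a_j-b_l$ is anisotropic over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $2v(b)<v(c)$, then $b^2\pm c$ are squares, so $|cw|\le b^2|w|$ and $\nu(cw)\ge2v(b)+\nu(w)$.
By density, $\nu(cw)\ge v(c)+\nu(w)$. Applying this to $c^{-1}$ gives equality, so $\nu$ is a norm.
By (V4) we can choose bases of $L^r$ and $W$ in which
$$\mu(u)=\min_i\,(v(u_i)+a_i)\quad\text{and}\quad\nu(w)=\min_l\,(v(w_l)+b_l).$$
For $i=j$, (1) follows from the definition of $\mu$. For $i<j$, \eqref{cs} gives
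$$v(c_{ijl})+b_l\ge\min\{2a_i+2v(c),\,2a_j-2v(c)\}$$
for every $c\in L^\times$, and we let $2v(c)$ tend to $a_j-a_i$.

To prove (2), take vectors $u_\lambda$, not all zero, and put $\gamma=2\min_\lambda\mu(u_\lambda)$.
The assumption gives $\nu(\sum_\lambda(\psi'-\psi)[u_\lambda])>\gamma$. By \eqref{nocancel}, $\sum_\lambda\psi'[u_\lambda]\ne0$.
\end{proof}

\section{The local-global principle}
\label{sec5}

\begin{theorem}
\label{hasse}
Let $K$ be a function field. For every subspace $V\subseteq\sym_n(K)$ the following are equivalent:
\begin{enumerate}
\item $V$ is definite over $K$.
\item $V$ is definite over every real closure of $K$ and over the completion of $K$ at every prime divisor.
\end{enumerate}
\end{theorem}

We first recall how monomial valuations produce prime divisors. Let $\A$ be a regular local ring of dimension $g\ge1$,
essentially of finite type over $R$, with fraction field $K_1$. Choose regular parameters $z_1,\ldots,z_g$
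and a coefficient field $\kappa\supseteq R$ of the completion, so that $\hat\A=\kappa[[z]]$. For positive integers $\omega_i$,
the substitution $z_i\mapsto X_it^{\omega_i}$ defines an embedding
\begin{equation}
\label{iota}
\iota\colon K_1\to\kappa(X)((t)),\qquad X=(X_1,\ldots,X_g).
\end{equation}
The residue field of the induced valuation on $K_1$ contains $\kappa$ and the $g-1$ algebraically independent elements $X_i^{\omega_1}/X_1^{\omega_i}$, $i\ge2$.
Since $\trdeg\kappa+g=\trdeg K_1$, this valuation is a prime divisor.

\begin{proof}[Proof of Theorem \ref{hasse}]
A totally positive matrix remains so over every extension, so (1) implies (2).
Suppose that (1) fails and that $V$ is definite over every real closure. Take $v$ and $\hat K$ from Proposition \ref{rankone}.
We will find a function field $K_1\supseteq K$, an annihilating pair $(\pi,\psi)$ over $K_1$, and an embedding \eqref{iota} such that
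\begin{enumerate}
\item[($*$)] $\iota(\psi)$ is anisotropic over $\kappa(X)((t))$, and $\ord_t\circ\,\iota$ is nontrivial on $K$.
\end{enumerate}
By (V1), $\ord_t\circ\,\iota$ then restricts to a prime divisor of $K$. Its completion embeds in $\kappa(X)((t))$ over $K$,
so (2) fails by Lemma \ref{pair}.

\medskip

Case 1: $v$ is discrete.

\medskip

Write $\hat K=k((s))$ with $s\in K$ and $R\subseteq k$, and take $\pi,\psi,N$ from Lemma \ref{discrete}.
Write each coefficient of $\psi$ as $c=\bar c(s)+s^Nc'$ with $\bar c\in k_1[s]$ and $c'\in k[[s]]$, where $k_1\subseteq k$ is finitely generated over $R$.
Let $K_1\subseteq\hat K$ be generated by $K$, $k_1$, the entries of $\pi$ and the elements $c'$.
By (V5), $k[[s]]$ dominates a regular local ring $\A$ of $K_1$ which contains $s$, all $c'$, and generators of $k_1$.
Elements of $\A$ of value zero are units, so $k_1\subseteq\A$.

Since $s$ has the least positive value, $s\in\m_\A\setminus\m_\A^2$. So we may take $z_1=s$.
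Choose $\kappa\supseteq k_1$ by (V2), and put all $\omega_i=1$.
The residue field $\kappa$ embeds in $k$ over $k_1$. Hence the map with coefficients $\bar c$ satisfies ($D_N$) over $\kappa$, and then over $\kappa(X)$.
Now $s':=\iota(s)=X_1t$ is a uniformizer of $\kappa(X)((t))$, and $\iota(c)\equiv\bar c(s')$ modulo $s'^N$. This proves ($*$).

\medskip

Case 2: The value group of $v$ is dense.

\medskip

Let $L$ be a spherically complete immediate extension of $\hat K$. Then $V$ is not definite over $L$.
Indeed, the existence of a given number of spanning vectors $u_\lambda$ with $\sum u_\lambda u_\lambda^T\in V_L$
is a first order statement with parameters in $K$, and by (V3) it would hold in $\hat K$.

Take $\pi,\psi,a_i,b_l$ from Lemma \ref{dense}, and let $K_1\subseteq L$ be generated by $K$, the entries of $\pi$ and the coefficients of $\psi$.
Fix $f\in K^\times$ with $v(f)>0$. Apply (V5) to $f$ and the nonzero coefficients, and write each of these elements as
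$c=\varepsilon_cz^{\alpha_c}$ with $\varepsilon_c\in\A^\times$ and $\alpha_c\in\ZZ^g$. Let $\bar\varepsilon_c\in\kappa$ be the residue of $\varepsilon_c$.
Call $c_{ijl}$ \textit{tight} if $v(c_{ijl})=a_i+a_j-b_l$. Define a map $\psi_0$ over $\kappa[X,X^{-1}]$ by replacing each tight coefficient $c$ with
$\bar\varepsilon_cX^{\alpha_c}$ and all other coefficients with zero.

We claim that $\psi_0$ is anisotropic over $\kappa(X)$. By (V2) we can embed $\kappa$ in $L$ so that $v(\varepsilon_c-\bar\varepsilon_c)>0$ for each $c$.
By Lemma \ref{dense}(2), the specialization of $\psi_0$ at the point $X=z$ of $(L^\times)^g$ is anisotropic over $L$.
Suppose that $\sum_\lambda\psi_0[u_\lambda]=0$ with $u_\lambda\in L[X]^r$, not all zero. Expand in powers of $X-z$, and let $j$ be the least degree occurring in the $u_\lambda$.
The terms of degree $2j$ give a nontrivial relation over $L[X]$ for the specialized map. Evaluating it at a suitable point of $L^g$ gives a contradiction.
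This proves the claim.

Consider the following conditions on $(\omega,a',b')$:
\begin{gather*}
\omega_1,\ldots,\omega_g>0,\qquad\langle\alpha_f,\omega\rangle>0,\\
\langle\alpha_c,\omega\rangle=a'_i+a'_j-b'_l\quad\text{if $c=c_{ijl}$ is tight},\\
\langle\alpha_c,\omega\rangle>a'_i+a'_j-b'_l\quad\text{if $c=c_{ijl}$ is nonzero and not tight}.
\end{gather*}
They are linear and homogeneous with integer coefficients, and they have the real solution $(v(z),a,b)$. So they have an integer solution.
Use this $\omega$ in \eqref{iota}. Then $\ord_t\iota(f)>0$, and each $t^{b'_l-a'_i-a'_j}\iota(c_{ijl})$ is a power series
whose constant term is the corresponding coefficient of $\psi_0$. Thus, after rescaling the coordinates by powers of $t$,
the map $\iota(\psi)$ satisfies ($D_1$) over $\kappa(X)$. This proves ($*$).
\end{proof}

\section{The algorithm}
\label{sec6}

In this section $R$ is $\QQ$ or $\Ralg$. A function field is given by a transcendence basis and the minimal polynomial of a primitive element.
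Arithmetic, linear algebra and factorization of polynomials are effective in such fields \cite{fs}.
One can also decide whether the field is real: this holds iff the defining polynomial has a real zero
at which its derivative with respect to the primitive element does not vanish.

\begin{theorem}
\label{algo}
There is an algorithm which, given a function field $K$ and a subspace $V\subseteq\sym_n(K)$, computes $U(V)$.
\end{theorem}

\begin{proof}
The algorithm is recursive in $\delta:=\trdeg K$. It suffices to describe a procedure which, for $n\ge1$, either verifies that $U(V)=K^n$
or returns a nonzero linear form $\ell$ on $K^n$ which vanishes on $U(V)$. In the second case we replace $K^n$ by $\ker\ell$, and $V$ by
its intersection with the span of $\{uu^T\mid u\in\ker\ell\}$. This does not change $U(V)$ and it decreases $n$.
(A similar descent to hyperplanes is used over $\QQ$ in \cite{kp,sz}.)

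We search in parallel for an object of one of three kinds.
\begin{enumerate}
\item[(a)] Vectors $u_\lambda$ spanning $K^n$ with $\sum_\lambda u_\lambda u_\lambda^T\in V$.
\item[(b)] A real finite extension $L$ of $K$ and an annihilating pair over $L$ of the form $(\pi,\tr)$.
\item[(c)] If $\delta\ge1$: a finite extension $L$ of $K$; a function field $k$ with $\trdeg k=\delta-1$;
a series $\eta\in k[[s]]$ algebraic over $k(s)$; an $R$-isomorphism $L\cong k(s,\eta)$; an integer $N\ge1$;
and an annihilating pair $(\pi,\psi)$ over $L$ such that $\psi$ has coefficients in $k[[s]]$ and satisfies ($D_N$).
\end{enumerate}

\medskip

Claim 1: The candidates can be enumerated and tested.

\medskip

This is clear for (a) and (b). In (c), the series $\eta$ is specified by an irreducible $h\in k[s,Y]$ and by $\eta_0\in k[s]$ with
$\ord h(s,\eta_0)>2\ord h_Y(s,\eta_0)$. Newton's method then computes the expansion of any element of $k(s,\eta)$ to any order.
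The isomorphism is specified by two mutually inverse maps on generators.

It remains to test ($D_N$). Identify $u=u^{(0)}+\ldots+u^{(N-1)}s^{N-1}$ with a vector $\tilde u\in k^{rN}$.
There is a computable $k$-linear map on $\sym_{rN}(k)$ which sends $\tilde u\tilde u^T$ to $\psi[u]$ modulo $s^N$. Let $V'$ be its kernel.
Then ($D_N$) says exactly that the block $u^{(0)}$ vanishes on $U(V')$. Since $\trdeg k=\delta-1$, we can compute $U(V')$ by recursion.

\medskip

Claim 2: Each of the three objects gives the required output.

\medskip

In case (a), $U(V)=K^n$. In cases (b) and (c), $\pi$ vanishes on $U(V)$ by Lemma \ref{pair}.
Scale a nonzero row of $\pi$ so that one of its entries is $1$, and apply the trace from $L$ to $K$ to each entry.
The result is a nonzero linear form over $K$ which vanishes on $U(V)$.

\medskip

Claim 3: The search terminates.

\medskip

If $V$ is definite over $K$, then (a) exists. If $V$ is not definite over some real closure, then the separation theorem,
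which holds over any real closed field by Tarski's transfer principle, gives a nonzero matrix $\pi^T\pi$ orthogonal to $V$. So (b) exists.

By Theorem \ref{hasse}, the only other possibility is that $V$ is not definite over the completion $\hat K$ at a prime divisor.
Choose a uniformizer $s\in K$, and elements $\xi_1,\ldots,\xi_{\delta-1}\in K$ of value zero with algebraically independent residues.
Together they form a transcendence basis of $K$. By (V1) and (V2), $\hat K=k((s))$ for a function field $k\supseteq R(\xi_1,\ldots,\xi_{\delta-1})$
of transcendence degree $\delta-1$. So $K$ is contained in the relative algebraic closure $L_0$ of $k(s)$ in $k((s))$.

Take $\pi,\psi,N$ from Lemma \ref{discrete}. The existence of an annihilating pair of the same size, whose second component is congruent to $\psi$ modulo $s^N$,
is a first order statement about valued fields with parameters in $K$ and $k[s]$. The field $L_0$ is henselian and $k((s))$ is an immediate extension of it.
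By (V3) such a pair exists over $L_0$, and it still satisfies ($D_N$). Its entries and $K$ lie in one finite extension $k(s,\eta)$ of $k(s)$,
and we may multiply $\eta$ by a power of $s$ to make it integral. So (c) exists.
\end{proof}

\begin{cor}
\label{cora}
Both versions of Question \ref{qa} are decidable. They are also decidable for $K=\RR(x_1,\ldots,x_d)$ if the $F_i$ have entries in $\Ralg(x)$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{reform} and Theorem \ref{algo}. For the second, recall that by Artin's theorem
a symmetric polynomial matrix over a real closed field $R$ lies in $\Sigma_n(R(x))$ iff it is positive semidefinite on $R^d$.
So the existence of a solution of bounded degree is a first order statement, which holds over $\RR$ iff it holds over $\Ralg$.
\end{proof}

\section{Solutions without poles}
\label{sec7}

We turn to Question \ref{qb}. Multiplying by the square of a common denominator, we see that \eqref{pencil} has a solution without poles on $S$ iff
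$y_0\oplus\sum_{i=0}^my_iF_i\succ0$ on $S$ for some polynomials $y_0,\ldots,y_m$. It is therefore enough to study polynomial solutions of homogeneous inequalities.
From now on we write
$$F(y):=y_1F_1+\ldots+y_mF_m,\qquad F_i\in\sym_n(R[x]),$$
and $Z(J)\subseteq\RR^d$ is the real zero set of $J\subseteq R[x]$.

For $S=\RR^d$ the next lemma is contained in the proof of \cite[Proposition 3.2]{cim}, as noted in \cite[Theorem 1]{ikb}. We need it for other closed sets too.

\begin{lemma}
\label{finsler}
Let $S\subseteq\RR^d$ be closed and semialgebraic, and let $H,G\in\sym_n(\RR[x])$. Suppose that for every $a\in S$
we have $G(a)\succeq0$, and $H(a)$ is positive definite on $\ker G(a)$. Then $H+\rho G\succ0$ on $S$ for some
$\rho=C(1+\Vert x\Vert^2)^j$ with positive integers $C,j$.
\end{lemma}

\begin{proof}
By Finsler's Lemma \cite{fin}, for each $a\in S$ we have $H(a)+rG(a)\succ0$ for all large $r$.
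By compactness, one $r\ge0$ serves for all $a\in S$ with $\Vert a\Vert\le T$. The infimum of these $r$ is a nondecreasing semialgebraic function of $T\ge0$.
By \cite[Proposition 2.6.1]{bcr} it is smaller than some $C(1+T^2)^j$.
\end{proof}

This lets us glue solutions which exist only generically on each subvariety.

\begin{prop}
\label{glue}
Let $S\subseteq\RR^d$ be closed and semialgebraic. Suppose that for every prime ideal $\p$ of $R[x]$ there are $y\in R[x]^m$ and $h\in R[x]\setminus\p$
such that $F(y)\succ0$ on $(S\cap Z(\p))\setminus Z(h)$. Then $F(y)\succ0$ on $S$ for some $y\in R[x]^m$.
\end{prop}

\begin{proof}
Otherwise take an ideal $J$ which is maximal among those for which there is no polynomial solution on $S\cap Z(J)$. It is proper and radical.
Let $\p$ be a minimal prime of $J$, with $y$ and $h$ as in the hypothesis. Choose $g\notin\p$ in the intersection of the other minimal primes.
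Since $gh\notin J$, there is a solution $y'$ on $S\cap Z(J)\cap Z(gh)$. The matrix $G:=(gh)^2F(y)$ vanishes on this set and is positive definite
on the rest of $S\cap Z(J)$. By Lemma \ref{finsler} with $H=F(y')$, some $y'+\rho(gh)^2y$ is a solution on $S\cap Z(J)$, a contradiction.
\end{proof}

For a point $a\in K^d$ over an extension $K$ of $R$, let $V_a$ be the $K$-span of $F_1(a),\ldots,F_m(a)$.
Condition (3) below shows what must be added to Bliman's hypothesis on $\RR^d$: solvability along formal arcs which go to infinity.

\begin{theorem}
\label{poly}
The following are equivalent:
\begin{enumerate}
\item $F(y)\succ0$ on $\RR^d$ for some $y\in R[x]^m$.
\item $V_a$ is definite over $K$ for every function field $K$ and every $a\in K^d$.
\item $V_a$ is definite over $\RR$ for every $a\in\RR^d$, and it is definite over $k((s))$ for every function field $k$ with $\trdeg k<d$
and every $a\in k((s))^d\setminus k[[s]]^d$.
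\end{enumerate}
\end{theorem}

\begin{proof}
By Tarski's transfer principle, (1) implies (2) and (3).

Assume (2). Let $K$ be the fraction field of $R[x]/\p$ for a prime $\p$, and let $a$ be the class of $x$.
If $K$ is not real, then $h^2+\sum_i f_i^2\in\p$ for some $h\notin\p$ and $f_i\in R[x]$, so $Z(\p)\setminus Z(h)$ is empty.
If $K$ is real, then after multiplying by a square we find $y\in R[x]^m$ such that the leading principal minors of $F(y)$ are nonzero sums of squares in $K$.
Let $h$ be the product of these minors and of the denominators in the sums of squares. In both cases the hypothesis of Proposition \ref{glue} holds, so (1) follows.

Assume (3). To prove (2) we may take $K=R(a)$, so that $\trdeg K\le d$. We use induction on $\trdeg K$ and Theorem \ref{hasse}.
By transfer, $V_a$ is definite over every real closure. Let $k((s))$ be a real completion at a prime divisor.
If $a\notin k[[s]]^d$, then (3) applies. Otherwise let $\bar a\in k^d$ be the constant term of $a$.
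By induction, $\sum_iy_iF_i(\bar a)$ is totally positive over $k$ for some $y\in k^m$. Each leading principal minor of $\sum_iy_iF_i(a)$
is then a nonzero element of $\sum k^2$ times a nonzero square. So $V_a$ is definite over $k((s))$.
\end{proof}

\begin{cor}
\label{corb}
Let $R$ be $\QQ$ or $\Ralg$. Given $F$ and a closed semialgebraic set $S$ defined over $R$, one can decide whether
$F(y)\succ0$ on $S$ for some $y\in R[x]^m$. Hence Question \ref{qb} is decidable.
\end{cor}

\begin{proof}
First let $S=\RR^d$. Enumerate all $y\in R[x]^m$ and test them with Tarski's algorithm. In parallel, enumerate all function fields $K$ and points $a\in K^d$,
and test with Theorem \ref{algo} whether $V_a$ fails to be definite. By Theorem \ref{poly}, exactly one of the searches succeeds.

In general, $S$ is a finite union of sets $S_j=\{g_{j1}\ge0,\ldots,g_{jl}\ge0\}$ with $g_{ji}\in R[x]$, by the Finiteness Theorem \cite[Section 2.4]{pd2}.
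Such a description can be found by search. Let $\Pi_j$ be the set of the products of all subsets of $\{g_{j1},\ldots,g_{jl}\}$.
Consider the homogeneous system
\begin{equation}
\label{enl}
F(y)-\sum_{g\in\Pi_j}gP_{jg}\succ0,\qquad P_{jg}\succ0\qquad(\text{for all }j\text{ and }g\in\Pi_j)
\end{equation}
in the unknowns $y$ and $P_{jg}=P_{jg}^T$. A polynomial solution of \eqref{enl} on $\RR^d$ satisfies $F(y)\succ0$ on $S$.
It remains to prove that, conversely, \eqref{enl} has such a solution if $F(y)\succ0$ on $S$ for a polynomial $y$.

We check condition (2) of Theorem \ref{poly}. Take a real function field $K$, a point $a\in K^d$ and an index $j$. By transfer, $H:=F(y)(a)$ is positive definite
at all orderings which contain the preordering $T$ generated by the $g_{ji}(a)$. Put $\gamma=1+\sum_{g\in\Pi_j}g(a)$.
If there are such orderings, put $c^{-1}=(1+\tr H^{-2})(1+\gamma^2)$; otherwise $T=K$ and we put $c=1$.
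Then $H-c^2\gamma I$ is positive semidefinite at these orderings, so it can be diagonalized with entries in $T$.
Thus $H-c^2\gamma I=\sum_gg(a)Q_g$ with $Q_g\in\Sigma_n(K)$. The matrices $P_{jg}:=Q_g+c^2I$ and $H-\sum_gg(a)P_{jg}=c^2I$ are totally positive.
\end{proof}

As in Corollary \ref{cora}, the answer for $R=\Ralg$ is also the answer for solutions with real coefficients.

\section{An application to stabilization}
\label{sec8}

A real square matrix is \textit{Hurwitz} if all its eigenvalues have negative real part. A pair $(A,B)$ of real matrices is \textit{stabilizable}
if $A+BM$ is Hurwitz for some $M$. Sontag \cite{so1} proved that a polynomial family of pairs which is controllable for every real value of the parameters
has a polynomial stabilizing feedback; see \cite{so2} for the background. Proposition \ref{glue} gives the same conclusion under the weakest possible pointwise hypothesis.
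We have not found this case in the literature. The last step of the proof, in which a high gain removes the denominators, follows Sontag's approach.

\begin{theorem}
\label{stab}
Let $A$ and $B$ be $n\times n$ and $n\times l$ matrices over $\RR[x]$, and let $S\subseteq\RR^d$ be closed and semialgebraic.
The following are equivalent:
\begin{enumerate}
\item $(A(a),B(a))$ is stabilizable for every $a\in S$.
\item There is a matrix $M$ over $\RR[x]$ such that $A(a)+B(a)M(a)$ is Hurwitz for every $a\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (1)$\Rightarrow$(2) needs proof. We apply Proposition \ref{glue} to the system
\begin{equation}
\label{lyap}
P\succ0,\qquad-(AP+PA^T+BY+Y^TB^T)\succ0
\end{equation}
in the unknowns $P=P^T$ and $Y$. Let $K$ be the fraction field of $\RR[x]/\p$ for a prime $\p$.
The Kalman decomposition and the pole shifting theorem hold over any field \cite[Sections 3.3 and 5.1]{so3}. So there are matrices $T$ and $M_0$ over $K$ such that
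$C:=A+BM_0$ satisfies
$$T^{-1}CT=\begin{bmatrix}C_1&*\\0&C_2\end{bmatrix},\qquad T^{-1}B=\begin{bmatrix}*\\0\end{bmatrix},$$
and $C_1$ has no eigenvalue other than $-1$. (A block may be absent.) Choose $h\notin\p$ such that $T$, $T^{-1}$ and $M_0$ are defined over $(\RR[x]/\p)[1/h]$.
We may assume that $S':=(S\cap Z(\p))\setminus Z(h)$ is nonempty.

For $a\in S'$, feedback cannot change the eigenvalues of $C_2(a)$, so $C(a)$ is Hurwitz by (1).
By Lyapunov's theorem, the determinant of the linear map $P\mapsto CP+PC^T$ on symmetric matrices has no zero on $S'$.
So the equation $CP+PC^T=-I$ has a unique solution $P\in\sym_n(K)$, which is defined and positive definite on $S'$.
Put $Y=M_0P$ and multiply $P$ and $Y$ by the square of a common denominator without zeros on $S'$. This gives a polynomial solution of \eqref{lyap} on $S'$.

By Proposition \ref{glue}, \eqref{lyap} has a polynomial solution $(P,Y)$ on $S$. Then $-(AP+PA^T)$ is positive definite on $\ker B^T$ at each point of $S$.
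Lemma \ref{finsler} gives a positive polynomial $\rho$ with $AP+PA^T\prec\rho BB^T$ on $S$. The same lemma with $n=1$ gives a polynomial $\theta$ with $\theta\det P>\rho$ on $S$.
Put $M:=-\theta B^T\adj P$. On $S$ we have
$$(A+BM)P+P(A+BM)^T=AP+PA^T-2\theta(\det P)BB^T\prec0,$$
so $A+BM$ is Hurwitz there.
\end{proof}

The set $S$ must be closed, as the pair $A=1$, $B=x_1$ on the open interval $(0,1)$ shows.

\begin{thebibliography}{99}

\bibitem{aab} F. Acquistapace, C. Andradas, F. Broglia,
Separation of semialgebraic sets, J. Amer. Math. Soc. \textbf{12} (1999), 703--728.

\bibitem{au} V. Astier, T. Unger,
A hermitian analogue of the Br\"ocker--Prestel theorem, arXiv:0707.3754.

\bibitem{bliman} P.-A. Bliman,
An existence result for polynomial solutions of parameter-dependent LMIs, Systems Control Lett. \textbf{51} (2004), 165--169.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy,
\textit{Real algebraic geometry}, Springer, Berlin, 1998.

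\bibitem{br} L. Br\"ocker,
Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern, Math. Ann. \textbf{210} (1974), 233--256.

\bibitem{cc} M. E. Canto Cabral,
\textit{Archimedean quadratic modules: a decision procedure in dimension two}, Dissertation, Universit\"at Konstanz, 2005.

\bibitem{cim} J. Cimpri\v c,
Finsler's Lemma for matrix polynomials, Linear Algebra Appl. \textbf{465} (2015), 239--261; arXiv:1406.7442.

\bibitem{denef} J. Denef,
The Diophantine problem for polynomial rings and fields of rational functions, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{dong} R. Dong,
Solving homogeneous linear equations over polynomial semirings, arXiv:2209.13347.

\bibitem{fin} P. Finsler,
\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen, Comment. Math. Helv. \textbf{9} (1936), 188--192.

\bibitem{fs} A. Fr\"ohlich, J. C. Shepherdson,
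Effective procedures in field theory, Philos. Trans. Roy. Soc. London Ser. A \textbf{248} (1956), 407--432.

\bibitem{hir} H. Hironaka,
Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{ikb} J. Y. Ishihara, H. T. M. Kussaba, R. A. Borges,
Existence of continuous or constant Finsler's variables for parameter dependent systems, arXiv:1711.04570.

\bibitem{kp} L. Khachiyan, L. Porkolab,
Integer optimization on convex semialgebraic sets, Discrete Comput. Geom. \textbf{23} (2000), 207--224.

\bibitem{nstw} S. Naldi, M. Safey El Din, A. Taylor, W. Wang,
Solving generic parametric linear matrix inequalities, arXiv:2503.01487.

\bibitem{pr} A. Prestel,
\textit{Lectures on formally real fields}, Lecture Notes in Math. 1093, Springer, Berlin, 1984.

\bibitem{pd2} A. Prestel, C. N. Delzell,
\textit{Positive polynomials}, Springer, Berlin, 2001.

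\bibitem{pd} A. Prestel, C. N. Delzell,
\textit{Mathematical logic and model theory}, Springer, London, 2011.

\bibitem{rooij} A. C. M. van Rooij,
\textit{Non-Archimedean functional analysis}, Marcel Dekker, New York, 1978.

\bibitem{sz} M. Safey El Din, L. Zhi,
Computing rational points in convex semialgebraic sets and sum of squares decompositions, SIAM J. Optim. \textbf{20} (2010), 2876--2889.

\bibitem{sch} H.-W. Sch\"ulting,
Prime divisors on real varieties and valuation theory, J. Algebra \textbf{98} (1986), 499--514.

\bibitem{so1} E. D. Sontag,
Parametric stabilization is easy, Systems Control Lett. \textbf{4} (1984), 181--188.

\bibitem{so2} E. D. Sontag,
An introduction to the stabilization problem for parametrized families of linear systems, Contemp. Math. \textbf{47} (1985), 369--400.

\bibitem{so3} E. D. Sontag,
\textit{Mathematical control theory}, second edition, Springer, New York, 1998.

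\bibitem{wagner} S. Wagner,
\textit{Archimedean quadratic modules: a decision problem for real multivariate polynomials}, Dissertation, Universit\"at Konstanz, 2009.

\bibitem{zs} O. Zariski, P. Samuel,
\textit{Commutative algebra}, Vol. II, Van Nostrand, Princeton, 1960.

\end{thebibliography}
\end{document}
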